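# Regular models and the potential toric rank under wild ramification

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $K$ is a complete discretely valued field with ring of integers $\mathcal O_K$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p>0$. Let $X/K$ be a smooth proper geometrically connected variety. An *snc model* of $X$ is a regular proper flat model $\mathcal X/\mathcal O_K$ whose reduced special fiber has strict normal crossings. Its multiplicities are allowed to be divisible by $p$.

Suppose first that $X$ is a curve, and let $L/K$ be a finite Galois extension over which $X$ has a regular semistable model. Write $t_L$ and $a_L$ for the toric and abelian ranks of $\mathrm{Jac}(X_L)$, and $f_L$ for the $p$-rank of the abelian part of its reduction. If $L/K$ is tame, a semistable model can be computed from an snc model by a well-understood procedure (see [H-N], [Mar]). If $L/K$ is wild, the dual graph of $\mathcal X_k$ does not even determine $t_L$. In Example 7.6 of [Lor1], Lorenzini asks which values $t_L$ can take for a certain family of graphs, and conjectures that it never exceeds the value found in the tame case.

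We prove this conjecture as a special case of a sharp bound valid for every curve. The bound also controls the $p$-rank of the components created by a wild base change. The same method applies in every dimension over a $p$-adic field, where it bounds the weight zero part of the étale cohomology in terms of the multiplicities of an snc model.

Let us recall the closest earlier work. Saito [Sai] showed how to recognize wild ramification on the minimal snc model. Models of wildly ramified curves are studied in [Lor2], [Lor3], [O-W] and [Wae], mostly when $[L:K]=p$ or the quotient singularities involved are weakly wild; see also [F-T]. Dokchitser [Dok] describes the wild inertia invariants of $H^1$ for a large class of curves. Raynaud [Ray] proved that an étale Galois cover, with group a $p$-group, of a curve with good reduction has a jacobian with potentially good reduction. Our local theorem at a smooth point of $(\mathcal X_k)_{\rm red}$ is an analogue of his result. We assume nothing about $\mathrm{Gal}(L/K)$ or about the singularities of the base change.

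# 1 The main results

For an integer $m\ge1$, we write $m'$ for its prime-to-$p$ part.

**1.1** Let $X/K$ be a curve with snc model $\mathcal X$ and dual graph $G$. Fix a non-empty set $S$ of components containing every component of positive genus and every *node*, that is, every vertex of degree at least $3$. The complement of $S$ in the topological space $G$ is a disjoint union of open segments, the *inner chains*, and of half-open segments, the *terminal chains*.

The *weight* $w(\mathcal C)$ of a chain is the gcd of the multiplicities of any two consecutive vertices of its closure. For $C\in S$, let $w(C)$ be the gcd of the multiplicities of $C$ and of its neighbors. Sums over $\mathcal C$ always run over the inner chains, and sums over $C$ run over $S$. In residue characteristic zero, when all components are rational, it is classical that $t_L$ equals
$$t_0(G):=1+\sum_{\mathcal C}w(\mathcal C)-\sum_C w(C).$$

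**1.2** Let $F_C$ be the completion of the function field of $X$ along $C$. Let $n(C)$ be the largest integer $n$ prime to $p$ such that $\pi$ is an $n$-th power in $F_C$. When $C$ is rational, $n(C)=w(C)'$ (5.1).

Let $\mathcal Z$ be an snc model of $X_L$ dominating both $\mathcal X$ and a regular semistable model. Let $f^*$ be the sum of the $p$-ranks of those components of $\mathcal Z_k$ that do not dominate a member of $S$.

**Theorem 5.2.** *For every curve $X/K$ and every snc model of $X$,*
$$1+\sum_{\mathcal C}w(\mathcal C)'-\sum_C n(C)\ \le\ t_L\ \le\ t_L+f^*\ \le\ 1+\sum_{\mathcal C}w(\mathcal C)-\sum_C n(C).$$

The lower bound comes from the tame theory. The upper bound is the new statement.

**1.3** The graphs in Lorenzini's conjecture are trees of smooth rational curves with two nodes, of multiplicities $p^a$ and $p^{a+b}$, where $a,b\ge1$. The nodes are joined by a chain of weight $p^a$, and each carries two terminal chains of weight $1$.

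**Corollary 5.3.**

*(a) If every $C\in S$ is rational and $p\nmid w(C)$, then $t_L\le t_0(G)$. For the graphs of 1.3 we have $t_L+f_L\le p^a-1$. In particular, Lorenzini's conjecture $t_L\le p^a-1$ holds.*

*(b) If no inner chain has weight divisible by $p$, then $t_L$ equals the lower bound in 5.2, and $f^*=0$. In particular, if $G$ is a star (a tree with $|S|=1$), then $\mathrm{Jac}(X)$ has potentially good reduction.*

*(c) Assume that the multiplicities of $\mathcal X_k$ have gcd $1$, and that $f_L=a_L$. If $\mathrm{Jac}(X)$ is wildly ramified, then some inner chain has weight divisible by $p$.*

The value $p^a-1$ is attained for all $K$, $a$ and $b$ (7.1). The hypothesis $p\nmid w(C)$ in (a) cannot be dropped: for every $p$ there is a curve with $t_0(G)=0$ and $t_L=p-1$ (7.2).

**1.4** Now let $X$ be smooth, proper and geometrically connected, of any dimension, over a finite extension $K_0$ of $\mathbb Q_p$. Let $K$ be the completed maximal unramified extension of $K_0$, and let $\mathcal X$ be an snc model of $X_K$. An *$i$-stratum* $\Sigma$ is an irreducible component of the intersection of $i+1$ distinct components of $\mathcal X_k$. Let $d_\Sigma$ be the gcd of their multiplicities.

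Let $W^i:=H^i(|X^{\rm an}_{\mathbb C_p}|,\mathbb Q)$ be the cohomology of the Berkovich space. For $\ell\neq p$, the space $W^i\otimes\mathbb Q_\ell$ is the weight zero part of $H^i(X_{\overline K},\mathbb Q_\ell)$ [Ber]. For a curve, $\dim W^1=t_L$.

**Theorem 6.1.** *With sums taken over the $i$-strata, $\dim W^i\le\sum_\Sigma d_\Sigma$. The wild inertia invariants have codimension at most $\sum_\Sigma(d_\Sigma-d'_\Sigma)$ in $W^i$.*

**Corollary 6.2.** *Let $\ell\ne p$. If the monodromy operator $N$ on $H^i(X_{\overline K},\mathbb Q_\ell)$ satisfies $N^i\ne0$, then some $i+1$ components of $\mathcal X_k$ have a point in common.*

For multiplicities prime to $p$, statements of this kind follow from the computation of the nearby cycles in [SGA7], Exposé I. For wild multiplicities, that computation describes only the tame part.

All these results rest on one local theorem, proved in section 2. It says that the constant $p$-adic classes, from all finite extensions of $K$ together, span only a small subspace of the local cohomology of $\mathcal X$ at a point. Section 3 extends this theorem to contracted chains, and section 4 passes from points to the whole model. Sections 5 and 6 prove the results stated above, and section 7 contains the examples.

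Two ideas are borrowed. The use of Frobenius to single out the degree zero part of a local cohomology module goes back to Hochster and Roberts [H-R]. The control of slope zero classes on a regular model by coherent cohomology appears in [BER].

# 2 A local bound

Normalize the valuation of $\overline K$ by $v(\pi)=1$. Let $K^s$ be the separable closure of $K$ in $\overline K$, and $\Gamma:=\mathrm{Gal}(K^s/K)$. Put $\mathbb F:=\mathbb Q_p$ if $\operatorname{char}K=0$, and $\mathbb F:=\mathbb F_p$ otherwise.

In this section $(A,\mathfrak m)$ is a complete noetherian local normal Cohen–Macaulay domain of dimension $n+1$, with a local injection $\mathcal O_K\to A$. Let $A^+$ be its integral closure in an algebraic closure of its fraction field. It is a local ring, with maximal ideal $\mathfrak m^+$ and residue field $\kappa^+$. Fix an $\mathcal O_K$-embedding $\mathcal O_{\overline K}\subset A^+$. Write $H(-):=H^{n+1}_{\mathfrak m}(-)$.

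**Facts 2.1** We use three theorems from commutative algebra.

1. $H^i_{\mathfrak m}(A^+)=0$ for $i\le n$. In characteristic $p$ this is [H-H]. In mixed characteristic, $A^+/p$ is Cohen–Macaulay ([Bha2], Theorem 1.1), so $p$ acts injectively on these $p$-power torsion modules.
2. If $A$ is regular, then $H(A)\to H(A^+)$ is injective. This follows from the direct summand theorem ([Hoc], [And]).
3. Let $V\to\operatorname{Spec}A$ be proper, surjective and generically finite, with $V$ integral, and let $V^+$ be its normalization in $\mathrm{Frac}(A^+)$. Then $A^+/\pi^j\to R\Gamma(V^+,\mathcal O/\pi^j)$ is an isomorphism. This is the limit form of Bhatt's theorems on killing coherent cohomology by finite covers ([Bha1], Theorem 1.5, and [Bha2], §3).

**2.2** For $B=A$ or $A^+$, define
$$\mathcal M(B):=\varprojlim_j H(\pi^jB),\qquad \mathcal M^\circ(B):=\ker\big(\mathcal M(B)\to H(B)\big),$$
where the transition maps are induced by the inclusions. Since $H^n_{\mathfrak m}(B)=0$, we have
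$$\mathcal M^\circ(B)=\varprojlim_j H^n_{\mathfrak m}(B/\pi^j).$$
Multiplication by $\pi$ is bijective on $\mathcal M(B)$, and $\mathcal M(B)=\mathcal M^\circ(B)[1/\pi]$.

If $J\subset\mathrm{Frac}(A^+)$ is a $B$-module containing some $\pi^jB$, we denote by $c_J\in H(J)$ the image of $c\in\mathcal M(B)$. For $\lambda\in\overline K^\times$, an element $c\in\mathcal M(A^+)$ lies in $\lambda\mathcal M^\circ(A^+)$ if and only if $c_{\lambda A^+}=0$.

The ring $\overline A:=A^+/\sqrt{\pi A^+}=\varinjlim_{\epsilon\to0}A^+/\pi^\epsilon$ is perfect. Hence Frobenius acts bijectively on $\overline H:=H^n_{\mathfrak m}(\overline A)$. There is a reduction map $\mathcal M^\circ(A^+)\to\overline H$, written $c\mapsto\bar c$. We have $\bar c=0$ if and only if $c\in\pi^\epsilon\mathcal M^\circ(A^+)$ for some $\epsilon>0$.

**2.3** Let
$$\Lambda:=\varprojlim_j H^n_{\mathfrak m}\big((\operatorname{Spec}\overline A)_{\text{ét}},\mathbb Z/p^j\big).$$
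The rings $\overline A$ and $A^+/\pi^j$ have the same étale site. The maps of sheaves $\mathbb Z/p^j\to\mathcal O/\pi^j$ therefore give a map $\iota:\Lambda\to\mathcal M^\circ(A^+)$. Let $\mathcal E\subset\mathcal M(A^+)$ be the $\mathbb F$-span of its image.

**Lemma 2.4** *Every finite subset of $\mathcal E$ lies in the $\mathbb F$-span of elements $\nu_1,\dots,\nu_m\in\iota(\Lambda)$ whose reductions are killed by $\mathfrak m^+$ and are linearly independent over $\kappa^+$. In particular, $\mathcal E\otimes_{\mathbb F}\overline K\to\mathcal M(A^+)$ is injective.*

*Proof:* By 2.1(1), $H^i_{\mathfrak m}(\overline A)=0$ for $i<n$. The Artin–Schreier sequence then shows that $H^i_{\mathfrak m}(\mathbb F_p)=0$ for $i<n$, and that $H^n_{\mathfrak m}(\mathbb F_p)$ is the group of Frobenius-fixed elements of $\overline H$. The sequences $0\to\mathbb Z/p^{j-1}\to\mathbb Z/p^j\to\mathbb F_p\to0$ give in the limit an exact sequence
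$$0\to\Lambda\xrightarrow{\ p\ }\Lambda\to\overline H.$$
Thus $\Lambda$ is torsion-free. It is also $p$-adically separated, so the saturation of a finitely generated $\mathbb Z_p$-submodule is free of finite rank. Let the $\nu_h$ be the images of a basis of such a saturation. Their reductions are fixed by Frobenius and independent over $\mathbb F_p$.

Let $f\in\mathfrak m^+$. The $e$-th iterate of Frobenius sends $f\bar\nu_h$ to $f^{p^e}\bar\nu_h$, which vanishes for large $e$. Hence $f\bar\nu_h=0$.

Finally, take a shortest non-trivial $\kappa^+$-linear relation among the $\bar\nu_h$, with one coefficient equal to $1$. Comparing it with its image under Frobenius shows that its coefficients lie in $\mathbb F_p$. This is impossible. ∎

**2.5** For $\sigma\in\Gamma$, define $j_\sigma:\mathcal M(A)\otimes_KK^s\to\mathcal M(A^+)$ by $c\otimes\lambda\mapsto\sigma(\lambda)c$. Set
$$E(A):=\{z\in\mathcal M(A)\otimes_KK^s\ :\ j_\sigma(z)\in\mathcal E\text{ for all }\sigma\in\Gamma\}.$$
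This is a discrete $\mathbb F[\Gamma]$-module. Let $U(A)\subset\mathcal M(A)$ be the preimage of $\overline K\cdot\mathcal E$. It is a $K$-vector space.

**Lemma 2.6** *If $\mathcal M(A)\to\mathcal M(A^+)$ is injective, then $\dim_{\mathbb F}E(A)\le\dim_KU(A)$.*

*Proof:* Let $z\in\mathcal M(A)\otimes L$, with $L/K$ finite Galois. Then $z$ is an $L$-linear combination of the elements $\mathrm{Tr}(\lambda z)\in\mathcal M(A)$, $\lambda\in L$. The image of $\mathrm{Tr}(\lambda z)$ in $\mathcal M(A^+)$ is $\sum_{\sigma\in\mathrm{Gal}(L/K)}\sigma(\lambda)j_\sigma(z)$. It follows that $E(A)\subset U(A)\otimes K^s$, and that $\bigcap_\sigma\ker j_\sigma=0$.

Suppose that $\sum\lambda_hz_h=0$, with $z_h\in E(A)$ and with $\lambda_h\in K^s$ independent over $\mathbb F$. By 2.4, $j_\sigma(z_h)=0$ for all $\sigma$ and $h$, so every $z_h$ is zero. Thus $E(A)\otimes_{\mathbb F}K^s$ injects into $U(A)\otimes_KK^s$. ∎

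For the rest of this section, assume that $A$ is regular, with regular parameters $x_0,\dots,x_n$, and that
$$\pi=u\,x^r=u\,x_0^{r_0}\cdots x_n^{r_n},\qquad u\in A^\times,\quad r_i\ge0.$$

**Lemma 2.7** *For $a\in\mathbb Q^{n+1}$, the map $H(x^{\lceil a\rceil}A)\to H(x^aA^+)$ is injective. In particular, $\mathcal M(A)\to\mathcal M(A^+)$ is injective.*

*Proof:* Choose $e$ such that $ea$ is integral. The ring $A_e:=A[x_0^{1/e},\dots,x_n^{1/e}]$ is complete, local and regular. The $A$-module $x^aA_e$ is the direct sum of the modules $x^bA$, with $b\in\frac1e\mathbb Z^{n+1}$ and $a_i\le b_i<a_i+1$. One of these summands is $x^{\lceil a\rceil}A$. Now apply 2.1(2) to $A_e$. For the last assertion, take $a=jr$. ∎

For $q\in\mathbb Q$, put $I_q:=x^{\lceil qr\rceil}A$, and put $J_q:=I_{q+\epsilon}$ for small $\epsilon>0$. For $0\ne c\in\mathcal M(A)$ there is a largest $q$ with $c_{I_q}=0$. Call it $\mathrm{ord}(c)$, and set $\mathrm{ord}(0)=\infty$. Since $x^{qr}A^+=\pi^qA^+$, Lemma 2.7 gives
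$$\mathrm{ord}(c)\ge q\iff c\in\pi^q\mathcal M^\circ(A^+).\tag{$*$}$$

**Theorem 2.8** *Keep the above notation.*

*(a) Let $0\ne c\in U(A)$ and $q=\mathrm{ord}(c)$. Then $r_i>0$ and $qr_i\in\mathbb Z$ for all $i$, and $c_{J_q}$ is a unit multiple of the Čech class $[x^{qr}]$.*

*(b) Let $V\subset U(A)$ be a $K$-subspace with $\mathrm{ord}(V\setminus\{0\})\subset\frac1e\mathbb Z$. Then $\dim V\le e$.*

*(c) If some $r_i$ is zero, then $E(A)=0$. Otherwise, $\dim E(A)\le d:=\gcd(r_0,\dots,r_n)$.*

*Proof:* (a) By 2.4 we can write $c=\pi^{q_1}c_0$ and $c_0=\sum\lambda_h\nu_h$, where the $\lambda_h$ lie in $\mathcal O_{\overline K}$ and one of them is a unit. Then $\bar c_0\ne0$, so $q_1=q$ by $(*)$.

Fix $i$ and a rational $\delta>0$. By 2.4, $x_i^\delta\bar c_0=0$. This means that $c$ maps to zero in $H(x_i^{-\delta}\pi^{q+\epsilon}A^+)$ for all small $\epsilon>0$. Writing $e_i$ for the $i$-th basis vector, Lemma 2.7 gives
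$$c_J=0\quad\text{for}\quad J=x^{\lceil(q+\epsilon)r-\delta e_i\rceil}A.$$
If $r_i=0$ or $qr_i\notin\mathbb Z$, then $J=J_q$ when $\delta$ and $\epsilon$ are small. This contradicts the definition of $q$. Hence $r_i>0$ and $qr_i\in\mathbb Z$ for every $i$, and $J_q=x_0\cdots x_n\,x^{qr}A$.

Taking $\delta=1$, we find that $x_ic_{J_q}=0$ for every $i$. So $c_{J_q}$ is a non-zero element of the socle of $H(J_q)$. That socle is one-dimensional over $A/\mathfrak m$, and is spanned by $[x^{qr}]$.

(b) Let $c,c'\in U(A)$ have the same order $q$. By (a), $c'_{J_q}=a\,c_{J_q}$ for some $a\in A$. Write $c=\pi^qc_0$ and $c'=\pi^qc'_0$ as above, using one family $(\nu_h)$ for both. Since $\mathrm{ord}(c'-ac)>q$, we have $\bar c'_0=a\bar c_0$. The coordinates of $\bar c_0$ and $\bar c_0'$ lie in $k$, and the $\bar\nu_h$ are independent over $\kappa^+$. So the residue of $a$ lies in $k$, and we may choose $a\in\mathcal O_K$.

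We may assume that $V$ is finite-dimensional. The $\mathcal O_K$-module $V^\circ=\{c\in V:\mathrm{ord}(c)\ge0\}$ spans $V$ and contains no $K$-line. Since $K$ is complete, it is a lattice. The function ord filters $V^\circ/\pi V^\circ$ in $e$ steps, and we have just shown that each step has length at most $1$.

(c) This follows from (a), (b) and 2.6. ∎

**Lemma 2.9** *Assume that all the $r_i$ are positive and that $A/\mathfrak m$ is separably closed. Then the wild inertia invariants of $E(A)$ have dimension at least $d'$.*

*Proof:* Let $M=K(\pi^{1/d'})$. By Hensel's lemma, $\pi$ is a $d'$-th power in $A$. So $\mathcal M(A)\otimes M\cong\mathcal M(A)^{d'}$, and each $j_\sigma$ restricts to one of the projections, followed by the inclusion in $\mathcal M(A^+)$. It therefore suffices to find a non-zero $\nu\in\mathcal M(A)\cap\mathcal E$.

If $n=0$, take $\nu=1$. Otherwise, the open sets $D(x_i)$ cover the punctured spectrum of $A/\pi$, and their total intersection is empty. Hence the cochain equal to $1$ on $D(x_1\cdots x_n)$, and to $0$ on the other $n$-fold intersections, is a $\mathbb Z$-valued cocycle. Its class in $H^n_{\mathfrak m}(\mathbb Z)$ gives an element $\nu\in\mathcal M(A)\cap\mathcal E$. We have $\nu_{\pi A}=\pm[1]$, which is non-zero in $H(\pi A)$. ∎

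# 3 Chains

Return to the notation of 1.1. Let $\mathcal X\to\mathcal X'$ be the contraction of all components not in $S$ ([BLR], 6.7/4). The model $\mathcal X'$ is a normal surface, hence Cohen–Macaulay. Each chain $\mathcal C$ gives a closed point $P_{\mathcal C}$ of $\mathcal X'$. Every other closed point is a regular point of $\mathcal X'$ and a smooth point of its reduced special fiber.

**Proposition 3.1** *Let $A$ be the completed local ring at $P_{\mathcal C}$. If $\mathcal C$ is terminal, then $E(A)=0$. If $\mathcal C$ is inner, then $\dim E(A)\le w(\mathcal C)$, and $\pi$ is a $w(\mathcal C)'$-th power in $A$.*

*Proof:* We first recall the toric description of $A$, in a form valid in all characteristics.

Let $\mathcal T:=\mathcal X\times_{\mathcal X'}\operatorname{Spec}A$, with exceptional curves $C_1,\dots,C_m$. Let $C_0$ and $C_{m+1}$ be the germs of the components at the two ends of the chain. For a terminal chain, take for $C_{m+1}$ a horizontal germ meeting $C_m$ transversally at a general point. Write $\mathrm{div}(\pi)=\sum r_iC_i$, so that $r_{m+1}=0$ in the terminal case.

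Contracting $(-1)$-curves changes neither the shape nor the weight of the chain, so we may assume that $b_i:=-C_i^2\ge2$ for $1\le i\le m$. If $m=0$, then $A$ is regular, and we conclude by 2.8 and Hensel's lemma.

Assume that $m\geq1$. The fundamental cycle is $Z=C_1+\dots+C_m$, and the singularity is rational. By [Art] and [Lip], a divisor on $\mathcal T$ of degree zero on each exceptional curve is principal, and $\mathfrak m^j=H^0(\mathcal T,\mathcal O(-jZ))$. Let
$$\Theta:=\{a\in\mathbb Z^{m+2}: a_{i-1}+a_{i+1}=b_ia_i\text{ for }1\le i\le m\}.$$
Any two consecutive coordinates identify $\Theta$ with $\mathbb Z^2$. Choose a homomorphism $a\mapsto\chi^a$ from $\Theta$ to $\mathrm{Frac}(A)^\times$ with $\mathrm{div}(\chi^a)=\sum a_iC_i$.

The vector $r$ is $w(\mathcal C)$ times a primitive vector of $\Theta$, and $\pi=u\chi^r$ with $u\in A^\times$. This proves the last assertion. Let $\Theta_+\subset\Theta$ be defined by $a_0,a_{m+1}\ge0$. By normality, $\chi^a\in A$ for $a\in\Theta_+$.

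We claim that the $\chi^a$, with $0\ne a\in\Theta_+$, generate $\mathfrak m$. View $f\in\mathfrak m$ as a section of $\mathcal O(-Z)|_Z$, and suppose that it vanishes on $C_1,\dots,C_{i-1}$. A basis of the sections on $C_i$ is given by the $\chi^a$ with $a_i=1$ and $a_{i\pm1}\ge1$, where we only require $\geq0$ for the indices $0$ and $m+1$. Since all $b_j\ge2$, the $a_j$ do not decrease as $j$ moves away from $i$, on any side where $a_{i\pm1}\geq1$. So these $a$ lie in $\Theta_+$.

If $i>1$, the expansion of $f|_{C_i}$ involves only those $a$ with $a_{i-1}\ge2$, and the corresponding sections vanish on $C_1,\dots,C_{i-1}$. Subtracting an $\mathcal O_K$-combination of the $\chi^a$, we can thus make $f$ vanish on $C_i$ as well. After $m$ steps $f$ lies in $\mathfrak m^2$, and the claim follows from Nakayama's lemma.

Embed $\Theta$ in $\mathbb Z^2$, with finite index, by $a\mapsto(a_0,a_{m+1})$. Put
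$$A':=A\otimes_{\mathbb Z[\Theta_+]}\mathbb Z[x,y],\qquad \chi^a=x^{a_0}y^{a_{m+1}}.$$
This finite $A$-algebra is graded by $\mathbb Z^2/\Theta$, with degree zero part $A$. It is local of dimension $2$, and by the claim its maximal ideal is $(x,y)$. So $A'$ is regular, $(A')^+=A^+$, and $\pi=ux^{r_0}y^{r_{m+1}}$. Since $A$ is a direct summand of $A'$, we have $\mathcal M(A)\subset\mathcal M(A')\subset\mathcal M(A^+)$ and $U(A)\subset U(A')$.

In the terminal case, $U(A')=0$ by 2.8(a). In the inner case, apply 2.8(a), for the ring $A'$, to a non-zero $c\in U(A)$ of order $q$. The module $H(J_q)$ is graded by $\mathbb Z^2/\Theta$, and $c_{J_q}$ has degree zero. It is a non-zero $k$-multiple of $[x^{qr_0}y^{qr_{m+1}}]$. Hence $qr\in\Theta$, that is, $q\,w(\mathcal C)\in\mathbb Z$. We conclude by 2.8(b) and 2.6. ∎

# 4 Classes with supports

**4.1** Let $X/K$ have any dimension, and let $\mathcal X$ be a proper flat normal Cohen–Macaulay model. For any model, the subscript $j$ will denote reduction modulo $\pi^j$. For $P\in\mathcal X_k$, let $A_P$ be the completion of the strict henselization of $\mathcal O_{\mathcal X,P}$.

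Let $Y$ be closed of codimension at least $i$ in $\mathcal X_k$. Let $Y^{(i)}$ be the finite set of its points of codimension $i$ in $\mathcal X_k$. Put
$$H_Y:=\big(\varprojlim_jH^i_Y(\mathcal X_j,\mathcal O)\big)[1/\pi].$$
The schemes $\mathcal X_j$ are Cohen–Macaulay, so $H^i_{Y'}(\mathcal X_j,\mathcal O)=0$ whenever $Y'$ has codimension greater than $i$. Together with faithful flatness, this gives an injection
$$H_Y\hookrightarrow\bigoplus_{P\in Y^{(i)}}\mathcal M(A_P).$$
Let $E_Y\subset H_Y\otimes K^s$ be the preimage of $\bigoplus_PE(A_P)$. Forgetting supports and using the theorem on formal functions, we obtain $\Gamma$-equivariant maps
$$\bigoplus_{P\in Y^{(i)}}E(A_P)\ \hookleftarrow\ E_Y\ \xrightarrow{\ \gamma\ }\ H^i(X,\mathcal O)\otimes_KK^s.$$

Let $L/K$ be any finite Galois extension, and let $\rho:\mathcal Z\to\mathcal X$ be a proper flat model of $X_L$ dominating $\mathcal X$. The cone of $\mathcal O_{\mathcal X}\otimes\mathcal O_L\to R\rho_*\mathcal O_{\mathcal Z}$ is killed by a power of $\pi$. Therefore
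$$\big(\varprojlim_jH^i_{\rho^{-1}Y}(\mathcal Z_j,\mathcal O)\big)[1/\pi]=H_Y\otimes_KL.$$

**Proposition 4.2** *The natural map $\varprojlim_jH^i_{\rho^{-1}Y}((\mathcal Z_k)_{\text{ét}},\mathbb Z/p^j)\to H_Y\otimes_KL$ takes its values in $E_Y$.*

*Proof:* Let $\alpha$ be a class in the source, with image $z$. Fix $P\in Y^{(i)}$ and $\sigma\in\Gamma$, and put $A=A_P$. The embedding $\sigma:L\to\mathrm{Frac}(A^+)$ defines a point of $\mathcal Z\times_{\mathcal X}\operatorname{Spec}A$ above the generic point of $\operatorname{Spec}A$. Let $V$ be its closure, and let $V^+$ be as in 2.1(3).

We have maps $g:V^+\to\operatorname{Spec}A^+$ and $h:V^+\to\mathcal Z$ over $\mathcal X$. The preimage of $Y$ in $\operatorname{Spec}A^+$ is the closed point. By 2.1(3), pullback along $h$ gives a map
$$\varprojlim_jH^i_{\rho^{-1}Y}(\mathcal Z_j,\mathcal O)\to\varprojlim_jH^i_{g^{-1}(\mathfrak m^+)}(V^+,\mathcal O/\pi^j)=\mathcal M^\circ(A^+).$$
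After inverting $\pi$, this map is $\sigma$-linear and is the natural one on $H_Y$. So it sends $z$ to $j_\sigma(z_P)$. It remains to check that $h^*\alpha$ comes from $\Lambda$.

Let $\eta$ be the inclusion of the generic point of a normal integral scheme with algebraically closed function field. Every connected étale scheme over it has that same function field, so $R\eta_*\mathbb Z/p^j=\mathbb Z/p^j$. Applying this to $V^+$ and to $\operatorname{Spec}A^+$, we find that $Rg_*\mathbb Z/p^j=\mathbb Z/p^j$. The map $g$ is an integral map followed by a proper one, so by proper base change the same equality holds over $\pi=0$. Taking cohomology with supports in the closed point, we get $h^*\alpha\in\Lambda$. Thus $j_\sigma(z_P)\in\iota(\Lambda)$. ∎

# 5 The toric rank of a curve

We use the notation of 1.1, 1.2 and section 3. By the components *above $C$ over* an extension of $K$, we mean the components of the normalized base change that dominate $C$. Let $M$ be the maximal tame subextension of $L/K$. Enlarging $L$ changes none of $t_L$, $a_L$, $f_L$ and $f^*$, so we assume that $[M:K]$ is divisible by all the $n(C)$ and $w(\mathcal C)'$.

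**Lemma 5.1** *Let $C\in S$.*

*(a) The integer $n(C)$ divides $w(C)'$, with equality if $C$ is rational. There are exactly $n(C)$ components above $C$ over $M$.*

*(b) If $p\nmid w(C)$, the components above $C$ over $L$ and over $M$ correspond bijectively, by purely inseparable maps.*

*Proof:* Let $r$ be the multiplicity of $C$, let $x$ be a uniformizer along $C$, and let $\bar u\in k(C)$ be the residue of $\pi/x^r$. Modulo $r$, the divisor of $\bar u$ is the restriction to $C$ of $\mathcal X_k-rC$. So if $e\mid r$ and $\bar u$ is an $e$-th power, then $e\mid w(C)$. The converse holds when $C$ is rational. Hensel's lemma now gives the first assertion of (a). The second holds because $F_C\otimes M$ is a product of $[F_C\cap M:K]=n(C)$ fields.

For (b), let $F$ be the maximal unramified extension of $F_C$, and let $e:=[F\cap L:K]$. In $F\cap L$, the element $\pi$ is a unit times the $e$-th power of a uniformizer. Hence $e\mid r$, and $\bar u$ is an $e$-th power in the separable closure of $k(C)$. If $p\mid e$, then $\bar u\in k(C)^p$, and so $p\mid w(C)$. Thus $F\cap L\subset M$.

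It follows that $F\otimes L$ and $F\otimes M$ have the same number of factors. In each case, this number is the sum of the separable degrees over $C$ of the components above $C$. This proves (b). ∎

**Theorem 5.2** *We have*
$$1+\sum_{\mathcal C}w(\mathcal C)'-\sum_C n(C)\ \le\ t_L\ \le\ t_L+f^*\ \le\ 1+\sum_{\mathcal C}w(\mathcal C)-\sum_C n(C).$$

*Proof:* Recall that the toric rank of a jacobian is the first Betti number of the graph of an snc model, and that it cannot drop under base change. The special fiber of the normalization of $\mathcal X'\otimes\mathcal O_M$ has $\sum n(C)$ components. By 3.1, it has $w(\mathcal C)'$ points above each inner $P_{\mathcal C}$, each with two branches. This gives the lower bound for the toric rank $t_M$ over $M$, and hence for $t_L$.

We turn to the upper bound. Let $\mathcal Z_0$ be a regular semistable model dominated by $\mathcal Z$. The module
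$$T:=H^1_{\text{ét}}(\mathcal Z_k,\mathbb Z_p)=H^1_{\text{ét}}((\mathcal Z_0)_k,\mathbb Z_p)$$
is free of rank $t_L+f_L$. The $\mathcal O_L$-module $H^1(\mathcal Z_0,\mathcal O)$ is free, and by Artin–Schreier theory $T/pT$ embeds in its reduction $H^1((\mathcal Z_0)_k,\mathcal O)$. Hence $T\otimes_{\mathbb Z_p}\mathbb F\to H^1(X_L,\mathcal O)$ is injective.

Let $D_1,\dots,D_s$ be the components of $\mathcal Z_k$ that dominate a member of $S$. By 5.1(a), $s\ge\sum n(C)$. The kernel $T'$ of $T\to\bigoplus_hH^1(D_h,\mathbb Z_p)$ is saturated in $T$, and has rank at least $t_L+f^*$.

Apply section 4 to $\rho:\mathcal Z\to\mathcal X'$, with $i=1$. Choose the finite set $Y$ so large that $\Omega:=\mathcal Z_k\setminus\rho^{-1}Y$ is a disjoint union of $s$ non-empty open subsets, one of each $D_h$. By 2.8 and 3.1,
$$\dim E_Y\le\sum_{\mathcal C}w(\mathcal C).$$
Consider the exact sequence
$$H^0(\mathcal Z_k)\to H^0(\Omega)\to H^1_{\rho^{-1}Y}(\mathcal Z_k)\to H^1(\mathcal Z_k)\to H^1(\Omega),$$
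with coefficients in $\mathbb Z/p^j$. Its first four terms are finite, so it remains exact in the limit. The elements of $T'$ vanish on $\Omega$, and so they lift to classes with supports in $\rho^{-1}Y$. By 4.2, the image of $\gamma$ contains $T'\otimes\mathbb F$.

Again by 4.2, the characteristic functions of the $s$ pieces of $\Omega$ give elements of $\ker\gamma$. To find the relations among them, use the same sequence with coefficients in $\mathcal O/\pi^j$. The modules $H^0(\mathcal Z_j,\mathcal O)$ have finite length and limit $\mathcal O_L$. So the kernel of
$$\big(\varprojlim_jH^0(\Omega,\mathcal O/\pi^j)\big)[1/\pi]\to H_Y\otimes L$$
consists of the constants. Our $s$ elements therefore span a space of dimension $s-1$ over $\mathbb F$. Altogether,
$$(t_L+f^*)+(s-1)\le\dim E_Y\le\sum_{\mathcal C}w(\mathcal C).\qquad∎$$

**Corollary 5.3** *Assertions (a), (b) and (c) stated after 1.3 hold.*

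*Proof:* (a) Here $n(C)=w(C)$, so the upper bound in 5.2 is $t_0(G)$. For the graphs of 1.3, take for $S$ the two nodes. Then $w(C)=1$ for both, and $t_0(G)=p^a-1$. The multiplicity of each node $C$ is a power of $p$, so $F_C\otimes M$ is totally ramified over $F_C$. By 5.1(b), the component above $C$ over $L$ is rational. Thus $f^*=f_L$.

(b) The two bounds in 5.2 coincide. For a star, the upper bound is $1-n(C)\le0$.

(c) Assume that no inner chain has weight divisible by $p$. If $C\in S$ is an end of an inner chain $\mathcal C$, then $w(C)\mid w(\mathcal C)$. Otherwise $G$ is a star, and $w(C)$ is the gcd of all the multiplicities. In both cases $p\nmid w(C)$.

The proof of 5.2 gives $t_L=t_M$ and $f^*=0$. Using 5.1(b), we get
$$a_L=f_L\le\sum_h g(D_h)\le a_M,$$
where $a_M$ is the abelian rank over $M$. So $t_M+a_M$ is the genus of $X$, and the jacobian is semistable over the tame extension $M$. ∎

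# 6 Varieties of any dimension

We use the notation of 1.4. Berkovich ([Ber], Theorem 1.1) proved that the natural map
$$W^i\otimes\mathbb Q_\ell\to H^i(X_{\overline K},\mathbb Q_\ell)$$
is injective for every prime $\ell$, including $\ell=p$. For $\ell\ne p$, its image is the weight zero part. This result is the only reason for assuming that $X$ is defined over a $p$-adic field.

**Theorem 6.1** *We have $\dim W^i\le\sum_\Sigma d_\Sigma$, and the wild inertia invariants have codimension at most $\sum_\Sigma(d_\Sigma-d'_\Sigma)$ in $W^i$.*

*Proof:* The adic space of $X_{\mathbb C_p}$ is homeomorphic to the inverse limit of the special fibers $\mathcal Z_k$, over the pairs $(L,\mathcal Z)$ of 4.1. Its cohomology with constant coefficients is that of the Berkovich space (see [vdP-S], [dJ-vdP]). Since $W^i$ is finite-dimensional, it is spanned by finitely many Zariski classes $\alpha\in H^i(\mathcal Z_k,\mathbb Z)$, for one suitable pair $(L,\mathcal Z)$.

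Consider the points of $\mathcal Z_k$ whose image has codimension less than $i$ in $\mathcal X_k$. Each of them has codimension less than $i$ in $\mathcal Z_k$, so they form a noetherian space of dimension less than $i$. By Grothendieck's vanishing theorem, the classes $\alpha$ vanish on this space. It is the filtered intersection of the quasi-compact open sets $\mathcal Z_k\setminus\rho^{-1}Y$, with $Y$ closed of codimension at least $i$. So the classes $\alpha$ already vanish on one of these open sets, and they lift to classes with supports in $\rho^{-1}Y$.

By 4.2, the $\Gamma$-equivariant map
$$W^i\otimes\mathbb Q_p\to H^i(X_K,\mathcal O)\otimes_KK^s$$
has image in $\gamma(E_Y)$. This map is injective. Indeed, compose it with the map to
$$H^i\big((X_{\mathbb C_p})_{\text{proét}},\widehat{\mathcal O}\big)\cong H^i(X_{\overline K},\mathbb Q_p)\otimes\mathbb C_p,$$
where the isomorphism is the primitive comparison theorem ([Sch], Theorem 5.1). The composition is induced by the inclusion of the constants in $\widehat{\mathcal O}$, so it is Berkovich's injection.

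Thus $W^i\otimes\mathbb Q_p$ is a subquotient of the $\Gamma$-module $\bigoplus_{P\in Y^{(i)}}E(A_P)$. By 2.8, $E(A_P)=0$ unless $P$ is the generic point of an $i$-stratum $\Sigma$. In that case $\dim E(A_P)\le d_\Sigma$, and by 2.9 its wild inertia invariants have codimension at most $d_\Sigma-d_\Sigma'$. Both bounds pass to subquotients. ∎

**Corollary 6.2** *If $\ell\neq p$ and $N^i\ne0$ on $H^i(X_{\overline K},\mathbb Q_\ell)$, then $\mathcal X_k$ has an $i$-stratum.*

*Proof:* By de Jong's alterations and the weight spectral sequence, the Frobenius weights on $H^i$ lie between $0$ and $2i$. The operator $N$ lowers weights by $2$. So the image of $N^i$ has weight zero, and $W^i\neq0$. ∎

# 7 Examples

We use the fact that $t_L$ is the first Betti number of the geometric Berkovich space of the curve.

**Example 7.1** Let $q=p^a$ and $s=p^b$, with $a,b\ge1$. Let $g\in\mathcal O_K[y]$ be an Eisenstein polynomial of degree $q$. For a large integer $N$, consider the smooth projective curve $X$ given by
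$$g(y)=x+\pi^Nyx^{-s}.$$
The valuations of the coefficients divide its Newton polygon into two triangles. They share the edge from $(0,0)$ to $(0,q)$, and their third vertices are $(1,0)$ and $(-s,1)$.

In the terminology of [Dok], the triangles have denominators $q$ and $qs$, the common edge has denominator $q$, and the four outer edges have denominator $1$. All the reduced equations are linear in suitable coordinates, so the curve is $\Delta_v$-regular. By [Dok], Theorem 1.1, $X$ has an snc model whose graph is as in 1.3.

Assume that $g$ is separable. The map $x:X\to\mathbb P^1$ has degree $q$. Over $\overline K$, let $\xi_\theta$ be the Gauss point with $v(x)=\theta$. At $\theta=1$ and at $\theta=(N-1+1/q)/s$, the rescaled equation reduces respectively to
$$\bar y^q+c=\bar x\qquad\text{and}\qquad \bar y^q+c=\bar y\,\bar x^{-s},$$
with $c\in k^\times$. Both are irreducible, so each of these two points has a single preimage.

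Now fix $\theta$ large, and take $N$ much larger. Over the completed residue field of $\xi_\theta$, the polynomial $g(y)-x-\pi^Nyx^{-s}$ is so close to $g$ that it splits. So $\xi_\theta$ has $q$ preimages. Lifting the two halves of the segment joins each of them to both of the single preimages found above. Hence $t_L\ge q-1$, and 5.3(a) gives
$$t_L=p^a-1,\qquad f_L=0.$$

Assume instead that $\operatorname{char}K=p$ and $g=y^q-\pi$. Choose $\mu$ with $\mu^{q-1}=\pi^N$, and substitute $x=\xi^{q-1}$ and $y=\mu\xi^{-s}z$. The equation becomes
$$z^q-z=\mu^{-q}\xi^{qs}(\pi+\xi^{q-1}).$$
By the Deuring–Shafarevich formula, this cover of $X_{\overline K}$ has $p$-rank zero. So does $X_{\overline K}$, and therefore $t_L=0$.

Thus both extreme values occur with the same graph. We do not determine which intermediate values occur.

**Example 7.2** Let $\operatorname{char}K=0$. Let $X_1$ be a curve of genus one with reduction of type $pI_0^*$ ([LLR], §6). Choose a closed point $Q_1$ whose closure meets a component of multiplicity $p$ transversally at a general point. Its residue field $K_1$ has degree $p$ over $K$.

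Let $X_2=\mathbb P^1_K$, and let $Q_2$ be the closed point defined by a uniformizer of $K_1$. The curve $X_2$ has an snc model whose graph is a path with multiplicities $1,p,p-1,\dots,1$. The closure of $Q_2$ meets the component of multiplicity $p$ transversally.

In each model, blow up repeatedly the point to which $Q_i$ specializes. This adds a chain of components of multiplicity $p$. The last one, minus its point of attachment, is an affine line, and the tubes of these lines shrink to $Q_i$. After enough steps, the ring of functions of the tube contains $K_1$. The formal model along this line is then smooth over $\mathcal O_{K_1}$, and so it is a formal affine line.

Remove the origin from each of the two formal lines, and glue the two formal models by $z\mapsto1/z$. The result is a proper regular formal curve. It algebraizes to an snc model of a curve $X/K$.

All components of this model are rational, and some have multiplicity $1$. Its graph has two nodes, with $w(C)=p$ and $w(C)=1$ respectively, joined by a chain of weight $p$. Hence
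$$t_0(G)=1+p-p-1=0.$$
By [Win], this graph also occurs in residue characteristic zero, where it forces the jacobian to have potentially good reduction.

Geometrically, however, $X$ is obtained from $X_1$ and $X_2$ by removing $p$ discs from each and gluing along $p$ disjoint annuli. So $t_L\ge p-1$. The upper bound in Theorem 5.2 is $1+p-1-1=p-1$, and it is attained.
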